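\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Prescribed $p$-adic vanishing cycles]{Complete families of abelian varieties with prescribed $p$-adic vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the sets of $p$-adic vanishing lines of generically ordinary abelian schemes with large monodromy over complete curves in characteristic $p$. Every non-empty compact open subset of $\PP^{g-1}(\Q_p)$ occurs. We deduce which multiplicative subgroups such a family can have, and that it can be an isolated point of its deformation space with arbitrarily high multiplicity. We also prove a finiteness theorem for modular forms on partial Igusa varieties.
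\end{abstract}

\maketitle

The $p$-adic Tate module of an ordinary abelian variety of dimension $g$ has rank $g$. When the variety moves over a complete curve, a part of this module dies in each non-ordinary fiber. These vanishing cycles control the multiplicative subgroups of the family, which in turn affect its Hodge bundle and its deformations. Here we determine which configurations of vanishing cycles are compatible with large monodromy.

Let $k=\overline{\mathbb F}_p$, and let $X$ be the Siegel modular variety over $k$ of genus $g\ge2$ and level $N\ge3$ prime to $p$. A \emph{family} is a non-constant map $\varphi:C\to X$ from a smooth projective connected curve, whose image meets the ordinary locus. Let $A/C$ be the abelian scheme and $T\simeq\Z_p^g$ the Tate module of its geometric generic fiber. A line in $T\otimes\Q$ is a \emph{vanishing line} if it specializes to zero at some place of $\overline{k(C)}$. The monodromy is \emph{large} if it is open in $GL(T)$ and, away from $p$, is the whole level $N$ subgroup of $\prod_{l\ne p}Sp_{2g}(\Z_l)$.

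\begin{main}\label{A}
Let $p$ be any prime and $g\ge2$. A subset $\Lambda\subset\PP^{g-1}(\Q_p)$ is the set of vanishing lines of a family with large monodromy, in some basis of $T$, if and only if it is non-empty, compact and open.

Given such a $\Lambda$ and $n\ge1$, the family can be chosen so that $d\varphi\neq0$, all fibers have $p$-rank at least $g-1$, and the monodromy on $T/p^nT$ is trivial.
\end{main}

Over $\mathbb C$, Zariski dense monodromy makes the Hodge bundle ample and $\varphi$ infinitesimally rigid ([7], see also [4, \S1.2]). In characteristic $p$ the Hodge bundle of a family is nef, by R\"ossler [18]. Helm [10] gave an example without isotrivial factors in which it is not ample, but his example comes from a Shimura curve. Cheng [4, Theorem 1.1] proved that a family with large monodromy is an isolated point of the scheme $\Hom(C,X)$. In response to a question of Shankar, he showed that this point can be non-reduced [4, Theorem 1.12]. His example, the closest result to ours, has $p=2$ and $g=3$, and rests on a subgroup of order $2$ in hyperelliptic Jacobians. Theorem \ref{A} shows how far the complex statements can fail.

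\begin{main}\label{B}
Let $p$ be any prime and $g\ge2$.

(i) Let $M$ be a finite abelian $p$-group. There is a family with large monodromy whose largest finite flat $p$-subgroup of multiplicative type is $\Hom(M,\mathbb G_m)$ if and only if $M$ can be generated by $g-1$ elements.

(ii) For every family, the tangent space of $\Hom(C,X)$ at $\varphi$ has dimension at most $g(g-1)/2$.

(iii) For every $n\ge1$ there is a family with large monodromy and $d\varphi\ne0$, whose Hodge bundle surjects onto $\mathcal O_C^{g-1}$, and for which $\Hom(C,X)$ has a closed subscheme supported at $\varphi$ and isomorphic to $\mu_{p^n}^{g(g-1)/2}$.
\end{main}

Thus the bound in (ii) is attained, and the multiplicity of $\varphi$ is unbounded for fixed $p$ and $g$. The rank $g-1$ in (iii) is the largest possible, since the Hodge bundle has positive degree. In particular, the questions in [4, Remarks 1.13 and 1.16] have affirmative answers for all $p$ and $g\ge 2$.

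Our last result concerns the scheme $P_{r,n}\to X$ of embeddings $\mu_{p^n}^r\hookrightarrow A$. For $r=g$ it is the ordinary Igusa variety, which is quasi-affine. The case $g=2$, $r=1$ underlies Pilloni's higher Hida theory [17], where finiteness is obtained after applying an ordinary projector. In degree zero and modulo $p$, the projector is not needed.

\begin{main}\label{C}
Let $1\le r\le g-1$ and $n\geq 1$. Then $H^0(P_{r,n},\mathcal V)$ is finite dimensional for every vector bundle $\mathcal V$ on $X$.
\end{main}

The proofs rest on one computation. The ample divisor of the Hasse invariant breaks into many components on an Igusa variety. On a suitable surface we compare its total degree with the negative self-intersections of its parts. De Shalit and Goren [6] use such a comparison on Picard modular surfaces to count supersingular curves. In our situation it shows that the components whose vanishing line lies near a given hyperplane form a negative definite system. Over $\overline{\mathbb F}_p$ they can be contracted, and so avoided by a complete curve. (Choi [5] uses semiampleness in characteristic $p$ in a similar way, to find complete families of curves.) A $p$-power isogeny then moves the remaining lines into as small a set as we wish.

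Section 1 collects the facts that we need. The intersection numbers are computed in Section 2, and the three theorems are proved in Section 3.

\section{Background}

\subsection{Notation}

\subsubsection{The Siegel modular variety}
We fix a compatible system of roots of unity in $k$, so that $X=X(N)$ is smooth and connected. Let $\cE$ be the Hodge bundle and $\cL=\det\cE$. The minimal compactification $X^*$ is normal and projective, its boundary has codimension $g$, and $\cL$ extends to an ample line bundle on it [8, V.2].

Verschiebung induces $V:\cE\to\cE^{(p)}$. The Hasse invariant $h=\det V$ is a section of $\cL^{p-1}$. It extends to $X^*$, and does not vanish identically on any component of the boundary.

Let $\Delta_N$ be the level $N$ subgroup of $\prod_{l\neq p}Sp_{2g}(\Z_l)$. It is the Galois group of the prime-to-$p$ tower over $X$, and is topologically finitely generated.

\subsubsection{The strata}
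Let $X_f\subset X$ be the locus of $p$-rank exactly $f$. We use two facts.
\begin{itemize}
\item[(F1)] The locus of $p$-rank at most $g-2$ has codimension $2$. The locus where $V$ has corank at least $2$ has codimension $3$.
\item[(F2)] For $f=g$ and $f=g-1$ the variety $X_f$ is smooth and irreducible, and its monodromy on the $p$-adic Tate module is $GL_f(\Z_p)$.
\end{itemize}
For (F1) see [16], and for (F2) with $f=g$ see [8, V.7]. The stratum $X_{g-1}$ is a non-supersingular central leaf, hence smooth and irreducible [3]. It contains the products of a supersingular elliptic curve with the ordinary abelian varieties of dimension $g-1$, which gives its monodromy.

\subsection{Vanishing cycles}

\subsubsection{Specialization}
Let $K$ be a finitely generated field over $k$, let $A\in X(K)$ be ordinary, and put $T=\varprojlim A[p^m](\bar K)$. Let $w$ be an extension to $\bar K$ of a discrete valuation of $K$ at which $A$ has good reduction, of $p$-rank $f$. Since $A[p^m]$ is finite and flat over the valuation ring, $T$ surjects onto the Tate module of the reduction. The kernel $T_w$ is a direct summand of rank $g-f$. The vanishing lines of a family form the set
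\begin{equation}
\Lambda(A)=\bigcup_w\PP(T_w\otimes\Q)\subset\PP(T\otimes\Q).
\end{equation}

\subsubsection{Changing the lattice}

\begin{lemma}\label{lattice}
Let $T'\subset T\otimes\Q$ be a Galois stable lattice. There are $e\ge0$, a point $A'\in X(K^{1/p^e})$, and a $p$-power quasi-isogeny $A\to A'$, respecting polarizations and level structures, which identifies the Tate module of $A'$ with $T'$. If $A$ has good reduction at $w$, so does $A'$, and $T'_w\otimes\Q=T_w\otimes\Q$.
\end{lemma}

\begin{proof}
Over the perfect closure of $K$ the polarization identifies $A[p^\infty]$ with $E^t\times E$, where $E$ is \'etale with Tate module $T$. Let $\rho:E\to E'$ be the quasi-isogeny to the \'etale group with Tate module $T'$. The quasi-isogeny $((\rho^t)^{-1},\rho)$ is induced by a $p$-power quasi-isogeny $A\to A'$. The transported polarization is an isomorphism on the $l$-divisible group for every $l$, including $p$, so it is principal. We transport the level structure too. Everything is defined over some $K^{1/p^e}$. Finally, good reduction is invariant under isogeny, and isogenies extend to the abelian schemes.
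\end{proof}

\subsection{Surfaces over $\overline{\mathbb F}_p$}
On a normal projective surface we use Mumford's rational intersection numbers of Weil divisors [15]. Distinct irreducible curves intersect non-negatively.

\begin{lemma}\label{contract}
Let $Y$ be a normal projective surface over $k$. Let $E=\sum e_i\Gamma_i$, with $e_i>0$, satisfy $E.\Gamma_i<0$ for all $i$. For any subset of the $\Gamma_i$ there is a birational morphism from $Y$ to a normal projective surface which contracts exactly the curves in this subset.
\end{lemma}

\begin{proof}
The intersection matrix of the $\Gamma_i$ is negative definite, because
\[
\Big(\sum x_ie_i\Gamma_i\Big)^2=\sum x_i^2e_i\,E.\Gamma_i-\sum_{i<j}(x_i-x_j)^2e_ie_j\,\Gamma_i.\Gamma_j .
\]
We can therefore add to an ample divisor an effective $\Q$-combination of the chosen curves, so that the sum $H$ is orthogonal to all of them. Then $H$ is positive on every other curve, and $H^2>0$. Its pull-back to a resolution of $Y$ is nef and big. On a projective surface over $\overline{\mathbb F}_p$ such a divisor is semiample ([14, Corollary 0.3], going back to Artin [1]). The resulting birational morphism factors through $Y$.
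\end{proof}

\section{The Igusa variety along the non-ordinary locus}

\subsection{An auxiliary surface}

\subsubsection{The Igusa variety}
Fix $m\ge2$ and a basis of the Tate module at the generic point of $X$. Let $F_m/k(X)$ be the Galois extension cut out by this module modulo $p^m$. By (F2) its group is $G=GL_g(\Z/p^m)$. Let $I^*$ be the normalization of $X^*$ in $F_m$, and $I\subset I^*$ the preimage of $X$.

The group scheme $\cG_m=\ker(Ver^m:A^{(p^m)}\to A)$ is finite and flat over $I$. Frobenius identifies its geometric points with those of $A[p^m]$, so its generic fiber is the constant group $(\Z/p^m)^g$. As $I$ is normal, each $u\in(\Z/p^m)^g$ extends to a section of $\cG_m$. By flatness these sections cover $\cG_m$.

For $y\in I$, let $W_y$ be the group of those $u$ whose section meets the zero section over $y$. It is a free direct summand of rank $g-f$, where $f$ is the $p$-rank at $y$. It can only grow under specialization, and its formation is $G$-equivariant. Its reduction modulo $p$ is the corresponding group for $\cG_1$.

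Let $\PP_m=\PP^{g-1}(\Z/p^m)$ be the set of free direct summands of rank one. If $\Gamma$ is an irreducible variety over $I$ of generic $p$-rank $g-1$, we write $\xi(\Gamma)\in\PP_m$ for the group $W_y$ at its generic point.

\subsubsection{The surface $Y$}\label{surface}
Choose a multiple $N_0$ of $N$, prime to $p$, such that $\Delta_{N_0}$ lies in every open subgroup of $\Delta_N$ of index at most $|G|$. Embed $X^*$ by a power of $\cL$, and let $S$ be a general linear section of dimension $2$. By (F1), (F2) and Bertini's theorems [12, \S6], $S$ is irreducible and has the following properties.
\begin{itemize}
\item[(S1)] $S\cap X$ is smooth. Only finitely many points of $S$ lie in the boundary or have $p$-rank at most $g-2$. The curve $h=0$ on $S$ lies in $X$, and $V$ has corank $1$ along it.
\item[(S2)] The Igusa cover of level $p^{m+1}$ of the ordinary locus of $X(N_0)$ remains irreducible over $S$. So does the Igusa cover of level $p^m$ of $X_{g-1}$.
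\end{itemize}
Since $X^*=I^*/G$, every component of the preimage of $S$ in $I^*$ dominates $S$. By (S2) there is only one. Let $Y$ be its normalization, and $Y^\circ\subset Y$ the part lying over $X$. Let $Z\subset Y^\circ$ be the complete curve $h=0$. Every component $\Gamma$ of $Z$ has generic $p$-rank $g-1$. As $G$ is transitive on $\PP_m$, every element of $\PP_m$ is some $\xi(\Gamma)$.

\begin{lemma}\label{monodromy}
(i) The map $\pi_1(Y^\circ)\to\Delta_N$ is surjective.

(ii) The stabilizer in $G$ of a component $\Gamma$ of $Z$ acts transitively on the free direct summands of rank $2$ containing $\xi(\Gamma)$.
\end{lemma}

\begin{proof}
(i) A general hyperplane section of $S$ is a smooth curve in $X$. It is a linear section of $X^*$, so its preimage in any irreducible finite cover of $X^*$ is connected [12, \S7]. Hence $\pi_1(S\cap X)$ surjects onto $\Delta_N$. The image of $\pi_1(Y^\circ)$ thus has index at most $|G|$, and contains $\Delta_{N_0}$. By (S2) it surjects onto $\Delta_N/\Delta_{N_0}$.

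(ii) Let $\Gamma_0$ be the image of $\Gamma$ in $S$. The extension $k(\Gamma)/k(\Gamma_0)$ is normal, and the stabilizer of $\Gamma$ surjects onto its automorphism group. The sections identify $(\Z/p^m)^g/\xi(\Gamma)$, equivariantly, with the geometric points of $\cG_m$ over $k(\Gamma_0)$. By (S2) the Galois action on these points is the full $GL_{g-1}(\Z/p^m)$.
\end{proof}

\subsection{The divisor of the Hasse invariant}
For $0\neq u\in\mathbb F_p^g$, let $D_u$ be the closed subscheme of $Y^\circ$ where the section $u$ of $\cG_1$ equals the zero section. It is supported on $Z$, and depends only on the line $\bar\xi=\mathbb F_pu$. We denote it also by $D_{\bar\xi}$.

\begin{proposition}\label{hasse}
(i) Each $D_{\bar\xi}$ is a Cartier divisor on $Y$. Its components are the $\Gamma\subset Z$ with $\xi(\Gamma)\equiv\bar\xi \pmod p$.

(ii) The sum $D=\sum_{\bar\xi}D_{\bar\xi}$ satisfies $(p-1)D=\operatorname{div}(h)$. In particular, $D$ is numerically equivalent to $\cL$.

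(iii) For every component $\Gamma$ of $D_{\bar\xi}$,
\begin{equation}\label{self}
D_{\bar\xi}.\Gamma=-\frac{p-1}{2}\,\cL.\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the augmentation ideal of $\cG_1$. Then
\begin{equation}\label{cotangent}
\mathcal I/\mathcal I^2=\operatorname{coker}(V:\cE\to\cE^{(p)}),
\end{equation}
and by (S1) this sheaf is locally generated by one element. Let $R$ be the completed local ring of $Y$ at a point of $Z$. It is a normal domain. By Nakayama's lemma the identity component of $\cG_1$ over $R$ is $\operatorname{Spec}R[x]/(P)$, where $x$ generates $\mathcal I$ and $P$ is monic. Its generic fiber consists of the $u$ which specialize to zero. Hence
\[
P=\prod_u\big(x-x(u)\big),
\]
the product being over these $u$. For such a $u\ne0$ the ideal of $D_u$ is generated by $x(u)\neq 0$, and for the other $u$ it is the unit ideal. This proves (i). The Fitting ideal of (\ref{cotangent}) is generated by $h$, and also by $P'(0)=\pm\prod_{u\neq0}x(u)$. Each line has $p-1$ generators, so (ii) follows.

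For (iii), pull everything back to the normalization of $\Gamma$. There $V$ has constant corank $1$, so we have an exact sequence
\[
0\to\mathcal N\to\cE\to\cE^{(p)}\to\mathcal Q\to0
\]
with line bundles $\mathcal N$ and $\mathcal Q$. It gives $\deg\mathcal Q-\deg\mathcal N=(p-1)\cL.\Gamma$.

On $\mathcal H=H^1_{dR}$, Verschiebung has image $\cE^{(p)}$ and a Lagrangian kernel $\mathcal C$. Thus $\mathcal N=\cE\cap\mathcal C$ and $\mathcal Q=\mathcal H/(\cE+\mathcal C)$. Since $\cE$ is Lagrangian too, the polarization makes $\mathcal N$ and $\mathcal Q$ dual to each other. Therefore $\deg\mathcal Q=\frac{p-1}2\cL.\Gamma$.

Finally, the section $u$ maps $\mathcal I/\mathcal I^2$ onto the conormal sheaf of $D_u$. On our curve this is a surjection of line bundles $\mathcal Q\to\mathcal O(-D_u)$, hence an isomorphism.
\end{proof}

\subsection{A negative definite system}
For $\Omega\subset\PP_m$, let $D(\Omega)$ be the part of the Weil divisor $D$ supported on the $\Gamma$ with $\xi(\Gamma)\in\Omega$. Let $x_1,\dots,x_g$ be the coordinates on $(\Z/p^m)^g$, and put
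\begin{equation}
U=\{\xi\in\PP_m:\ x_g\equiv0 \ (\mathrm{mod}\ p^2)\text{ on }\xi\},\qquad U^c=\PP_m-U.
\end{equation}

\begin{proposition}\label{negative}
If $\Gamma$ is a component of $D(U)$, then
\[
D(U^c).\Gamma\ge\tfrac98\,\cL.\Gamma,\qquad D(U).\Gamma\le-\tfrac18\,\cL.\Gamma<0 .
\]
\end{proposition}

\begin{proof}
Let $\xi=\xi(\Gamma)$, and call $\eta\in\PP_m$ \emph{far} if $\eta\not\equiv\xi\pmod p$. A far $\eta$ spans with $\xi$ a free direct summand $\Pi$ of rank $2$. For each such $\Pi\supset\xi$, let $\Omega_\Pi$ be the set of far lines in $\Pi$. By Proposition \ref{hasse},
\begin{equation}\label{far}
\sum_\Pi D(\Omega_\Pi).\Gamma=(D-D_{\bar\xi}).\Gamma=\frac{p+1}2\,\cL.\Gamma .
\end{equation}
By Lemma \ref{monodromy}(ii), all terms of this sum are equal.

If $\Omega_\Pi$ meets $U$, then $x_g$ vanishes modulo $p^2$ on $\Pi$. Now $x_g$ induces a surjective linear form on $(\Z/p^2)^g/\xi\simeq(\Z/p^2)^{g-1}$. Counting primitive vectors in its kernel, we see that the proportion of these $\Pi$ is at most
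\[
\frac{p^{2(g-2)}-p^{g-2}}{p^{2(g-1)}-p^{g-1}}\le p^{-2}.
\]
The other $\Omega_\Pi$ lie in $U^c$, and $\Gamma$ is not a component of $D(U^c)$. Hence
\[
D(U^c).\Gamma\ge(1-p^{-2})\frac{p+1}2\,\cL.\Gamma\ge\frac98\,\cL.\Gamma .
\]
The second inequality follows, since $D.\Gamma=\cL.\Gamma$ and $\cL$ is ample on $Y$.
\end{proof}

\section{Complete curves and modular forms}

\subsection{The set of vanishing lines}

\subsubsection{Large sets}

\begin{proposition}\label{large}
Let $U^c\subset\Omega\subset\PP_m$. There is a family with large monodromy, all of whose fibers have $p$-rank at least $g-1$, with the following properties. In a suitable basis of $T$ the $p$-adic monodromy group is $1+p^mM_g(\Z_p)$, and $\Lambda(A)$ is the preimage of $\Omega$ in $\PP^{g-1}(\Q_p)$.
\end{proposition}

\begin{proof}
By Proposition \ref{negative} and Lemma \ref{contract}, there is a morphism $Y\to Y'$ to a normal projective surface which contracts exactly the $\Gamma\subset Z$ with $\xi(\Gamma)\notin\Omega$. Remove from $Y'$ its singular points, the images of the contracted curves, and the images of the points which lie over the boundary or have $p$-rank at most $g-2$. We have removed a finite set, and the remaining surface $Y''$ is an open subset of $Y^\circ$.

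Let $C$ be a general hyperplane section of $Y'$. It is smooth, lies in $Y''$ and meets the ordinary locus, so it defines a family. A connected finite \'etale cover of $Y''$ extends to a normal finite cover of $Y'$. There the preimage of $C$ supports an ample divisor, and so is connected [9, III.7.9]. Hence $\pi_1(C)$ surjects onto $\pi_1(Y'')$, and onto $\Delta_N$ by Lemma \ref{monodromy}(i).

The sections of $\cG_m$ trivialize $T/p^mT$, and we lift this trivialization to a basis of $T$. By (S2) and Bertini's theorem, the Igusa cover of level $p^{m+1}$ remains irreducible over $C$. So the $p$-adic monodromy group is a closed subgroup of $1+p^mM_g(\Z_p)$ with full image modulo $p^{m+1}$. As $m\geq2$, the $p$-th power map identifies the successive congruence quotients. The monodromy group is therefore all of $1+p^mM_g(\Z_p)$.

The curve $C$ misses the contracted components of $Z$. Being ample on $Y'$, it meets all the others. At $y\in C\cap\Gamma$ the group $W_y$ has rank one, and so equals $\xi(\Gamma)$. Thus $\Lambda(A)$ has image $\Omega$ in $\PP_m$. It is stable under the monodromy group, whose orbits are the fibers of $\PP^{g-1}(\Q_p)\to\PP_m$. Hence it is the full preimage of $\Omega$.
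\end{proof}

\subsubsection{Arbitrary sets}

\begin{lemma}\label{expand}
Let $\Lambda\subset\PP^{g-1}(\Q_p)$ be non-empty, compact and open, and let $n\ge1$. There are $\gamma\in GL_g(\Q_p)$ and $m\ge2$ such that $\gamma\Lambda$ is the preimage of a subset of $\PP_m$ containing $U^c$, and
\begin{equation}\label{conj}
\gamma^{-1}\big(1+p^mM_g(\Z_p)\big)\gamma\subset1+p^nM_g(\Z_p).
\end{equation}
\end{lemma}

\begin{proof}
Let $B_a=\{(x_1:\dots:x_{g-1}:1):x_i\in p^a\Z_p\}$. For every $m\ge2$ the preimage of $U^c$ is $B_{-1}$. Some translate of $\Lambda$ contains a ball $B_a$, and a diagonal matrix carries $B_a$ onto $B_{-1}$. This gives $\gamma$. Any sufficiently large $m$ will then do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In any family $h$ is a non-zero section of a line bundle of positive degree. Its zeros form a finite non-empty set. So $\Lambda(A)$ is a non-empty finite union of Galois orbits of linear subspaces. It is compact, and it is open if the monodromy is large.

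Conversely, given $\Lambda$ and $n$, take $\gamma$ and $m$ from Lemma \ref{expand}. Proposition \ref{large} gives a family $A/C$ with $T=\Z_p^g$ and $\Lambda(A)=\gamma\Lambda$. By (\ref{conj}) the lattice $T'=\gamma T$ is Galois stable, and the action on $T'/p^nT'$ is trivial. Let $A'$ be given by Lemma \ref{lattice}, with $K=k(C)$. It has good reduction everywhere, so it defines a map $\varphi'$ to $X$ from the smooth projective curve with function field $K^{1/p^e}$. The $p$-ranks of the fibers and the prime-to-$p$ monodromy are those of $A$. In the basis of $T'$ given by $\gamma$, the vanishing lines form the set $\Lambda$, and the $p$-adic monodromy is the open group on the left of (\ref{conj}).

If $d\varphi'=0$, then $\varphi'$ factors through the relative Frobenius of the curve. After finitely many such factorizations the differential is non-zero. This changes neither the monodromy nor the vanishing lines.
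\end{proof}

\subsection{Multiplicative subgroups and deformations}

\subsubsection{Subgroups of multiplicative type}
For a family $A/C$ put $M(A)=T/\sum_wT_w$. The inertia group at $w$ acts trivially on $T/T_w$, so the Galois action on $M(A)$ factors through $\pi_1(C)$.

\begin{lemma}\label{mult}
The finite flat subgroups of multiplicative type of $A[p^n]$ are the Cartier duals of the $\pi_1(C)$-equivariant quotients of $M(A)/p^n$.
\end{lemma}

\begin{proof}
By Cartier duality and the principal polarization, these subgroups correspond to epimorphisms $A[p^n]\to Q$ with $Q$ finite \'etale over $C$. Specialization is injective on $Q$, so the induced map $T\to Q(\bar K)$ kills every $T_w$.

Conversely, an equivariant quotient of $M(A)/p^n$ defines a finite \'etale $Q/C$, and an epimorphism $A[p^n]\to Q$ over the generic point. Over the completed local ring at a point below $w$, the maximal \'etale quotient of $A[p^n]$ is the constant group $T/(T_w+p^nT)$. Our map factors through it. So the map extends to an epimorphism at every point of $C$.
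\end{proof}

\subsubsection{Twisting by a symmetric form}
The next construction is a partial version, at finite level, of the action of a formal torus on ordinary Igusa varieties ([2], [11]). We need it across the non-ordinary fibers.

\begin{lemma}\label{twist}
Suppose that a family $A/C$ contains $H=\mu_{p^n}^r$. Then there is a closed immersion $\mu_{p^n}^{r(r+1)/2}\to\Hom(C,X)$ supported at $\varphi$.
\end{lemma}

\begin{proof}
Let $q:A[p^n]\to M=(\Z/p^n)^r$ be dual to the inclusion of $H$. Let $\Sigma\simeq\mu_{p^n}^{r(r+1)/2}$ be the scheme of symmetric bilinear maps $\beta:M\times M\to\mathbb G_m$. Over $\Sigma$ we regard the universal $\beta$ as a homomorphism $M\to H$.

Put $\tilde H=[p^n]^{-1}(H)\subset A[p^{2n}]$. This is a nilpotent thickening of $A[p^n]$, so $q$ extends uniquely to a homomorphism $\tilde q:\tilde H\to M$. Over $C\times\Sigma$ let
\[
J=\ker\big([p^n]-\beta\circ\tilde q:\tilde H\to H\big).
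\]
The displayed map is faithfully flat, since it is so on each fiber. Hence $J$ is a finite flat deformation of $A[p^n]$ inside $A[p^{2n}]$.

We claim that $J$ is isotropic for the Weil pairing on $A[p^{2n}]$. By flatness we may check this over $\Sigma_{\bar K}$. There $A[p^\infty]=\Hom(T,\mu_{p^\infty})\times(T\otimes\Q_p/\Z_p)$ and
\begin{equation}\label{J}
J=\{(\chi,t/p^n):\ t\in T,\ \chi^{p^n}=\beta(t,\cdot)\}.
\end{equation}
The pairing of two such points is $\chi(p^nt')/\chi'(p^nt)=\beta(t,t')/\beta(t',t)=1$.

So $p^{2n}$ times the polarization descends to a principal polarization of $A/J$. Over $C$ we recover $A/A[p^n]\simeq A$ with its polarization, and its level structure extends uniquely. This gives a morphism $\Sigma\to\Hom(C,X)$ supported at $\varphi$.

Evaluate it at an ordinary point $x\in C$. The description (\ref{J}) holds there too, with $T$ the Tate module of $A_x$. It identifies the $p$-divisible group of $A_x/J$ with the quotient of $\Hom(T,\mu_{p^\infty})\times(T\otimes\Q)$ by the points $(\beta(t,\cdot),t)$, $t\in T$. The Serre--Tate parameter [13] of this extension is $\beta^{\pm1}$, the sign depending on conventions. Thus the composite $\Sigma\to X$ is a closed immersion, and so is our morphism.
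\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i) Some $T_w$ is a non-zero direct summand of $T$, so $M(A)$ can be generated by $g-1$ elements. By Lemma \ref{mult} the condition is necessary.

Conversely, write $M=\Z_p^g/T_0$ with $T_0$ containing the last basis vector $e_g$. Let $\Lambda$ be the set of lines spanned by the vectors of $T_0$ outside $p\Z_p^g$. It is non-empty, compact and open. These vectors generate $T_0$, since for $v\in T_0$ one of $v$ and $v+e_g$ is among them. Apply Theorem \ref{A} to $\Lambda$, with $n$ such that $p^nM=0$. Then $M(A)=M$ with trivial action, and Lemma \ref{mult} applies.

(ii) The tangent space consists of the symmetric homomorphisms $\cE\to\cE^\vee$ on $C$. Every quotient of $\cE$ has non-negative degree, because $\cE$ is nef [18]. So every subsheaf of $\cE^\vee$ has non-positive degree. The image of a homomorphism $\cE\to\cE^\vee$ therefore has degree zero and is a subbundle. In particular, evaluation at a point $x\in C$ is injective on the tangent space.

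The sum of all these images is a quotient of a direct sum of copies of $\cE$, so it has non-negative degree. As $\deg\cE^\vee<0$, its rank is at most $g-1$. The tangent space thus embeds in the space of symmetric maps $\cE_x\to\cE_x^\vee$ with values in a fixed hyperplane, which has dimension $g(g-1)/2$.

(iii) Take the family constructed in (i) for $M=(\Z/p^n)^{g-1}$. Restricting invariant differentials to $\mu_{p^n}^{g-1}$ gives a surjection $\cE\to\mathcal O_C^{g-1}$. The last assertion is Lemma \ref{twist}.
\end{proof}

\subsection{Modular forms on partial Igusa varieties}

\subsubsection{A bound for poles}
Return to the Igusa variety $I$ of Section 2. For a component $B$ of the divisor $h=0$ on $I$, and $0\ne\psi\in F_m$, we call $-\ord_B\psi/\ord_Bh$ the \emph{pole order} of $\psi$ along $B$.

\begin{lemma}\label{poles}
Let $j\ge0$ be an integer. Suppose that $\psi$ is regular on the ordinary locus of $I$, and has pole order at most $j$ along every $B$ with $\xi(B)\in U^c$. Then it has pole order at most $9j$ along every $B$.
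\end{lemma}

\begin{proof}
Let $a$ be the largest pole order, attained along $B$. We may assume that $a>j$, so that $\xi(B)\in U$. Replacing $\psi$ by a power, and $j$ by the corresponding multiple, we may assume that $a$ is an integer. By normality $\sigma=h^a\psi$ is a regular section of $\cL^{(p-1)a}$ on $I^*$, and it does not vanish identically on $B$.

Choose the surface $S$ of \ref{surface} so that, in addition, it meets the image of $B\cap\{\sigma=0\}$ in a finite set. Since $B$ surjects onto the non-ordinary locus of $X$, some component $\Gamma$ of $Z$ maps into $B$. Then $\xi(\Gamma)\in U$, and $\sigma$ does not vanish identically on $\Gamma$.

Let $y\in I$ be the image of the generic point of a component of $D(U^c)$. Every component $B'$ of $h=0$ through $y$ has $\xi(B')=W_y\in U^c$. So $h^j\psi$ is regular at $y$, and $\sigma$ is divisible there by $h^{a-j}$. It follows that
\[
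\operatorname{div}(\sigma|_Y)-(a-j)(p-1)D(U^c)
\]
is effective and does not contain $\Gamma$. Intersecting with $\Gamma$ and using Proposition \ref{negative}, we get $a\ge\frac98(a-j)$, that is, $a\le9j$.
\end{proof}

\subsubsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{C}]
By duality $P=P_{r,n}$ classifies epimorphisms $A[p^n]\to(\Z/p^n)^r$. It is \'etale over $X$, so its ordinary locus is dense, and it is irreducible by (F2). Every vector bundle on $X$ is a subbundle of a direct sum of copies of $\cL^{(p-1)j}$ for some $j\geq 0$. It suffices to treat this line bundle.

Let $\Lambda$ be the set of lines congruent modulo $p^n$ to the line of $e_g$, and take $\gamma$ and $m$ from Lemma \ref{expand}. Apply Lemma \ref{lattice} to the universal abelian variety $A$ over $F_m$ and the lattice $T'=\gamma T$. We get $A'$ over $F_m^{1/p^e}$. The first $r$ coordinates of $T'/p^nT'$, in the basis given by $\gamma$, define a point $z\in P(F_m^{1/p^e})$.

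This point lies over the generic point of $P$. Indeed, if the ordinary variety $A'$ descends to an algebraically closed subfield of $\bar F_m$, then so do all its finite subgroup schemes, and hence so does $A$.

Let $w$ be a valuation of $\bar F_m$ above a prime divisor $B$ of $I$. Suppose that $B$ is generically ordinary, or that $\xi(B)\in U^c$. Then $T'_w$ maps to zero in $(\Z/p^n)^r$. As in the proof of Lemma \ref{mult}, $z$ extends to a point of $P$ over the valuation ring of $w$.

Now let $s\in H^0(P,\cL^{(p-1)j})$, and put
\[
\psi=z^*(s/h^j)^{p^e}\in F_m .
\]
For the valuations just described, $w(\psi)\ge-jp^e\,w(h(A'))$. In particular $\psi$ is regular on the ordinary locus of $I$. The divisor $h=0$ on $I$ has finitely many components, so there is an integer $c$, independent of $s$ and $j$, such that $\psi$ has pole order at most $cj$ along every $B$ with $\xi(B)\in U^c$. By Lemma \ref{poles}, $s\mapsto h^{9cj}\psi$ is an injective Frobenius-semilinear map
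\[
H^0(P,\cL^{(p-1)j})\to H^0(I^*,\cL^{9cj(p-1)}).
\]
The target is finite dimensional, because $I^*$ is projective.
\end{proof}

\bigskip
\noindent\textbf{Bibliography}
\medskip

\noindent [1] M. Artin: Some numerical criteria for contractability of curves on algebraic surfaces, Amer. J. Math. \textbf{84} (1962), 485--496.\medskip

\noindent [2] A. Caraiani, P. Scholze: On the generic part of the cohomology of compact unitary Shimura varieties, Ann. of Math. \textbf{186} (2017), 649--766.\medskip

\noindent [3] C.-L. Chai, F. Oort: Monodromy and irreducibility of leaves, Ann. of Math. \textbf{173} (2011), 1359--1396.\medskip

\noindent [4] H. Cheng: Positivity of Hodge bundles and rigidity of modular morphisms in positive characteristic, \emph{preprint}, arXiv:2612.10067.\medskip

\noindent [5] D. Choi: Complete subvarieties of $M_{g,n}$ and a lifting problem, \emph{preprint}, 2023.\medskip

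\noindent [6] E. de Shalit, E. Z. Goren: Supersingular curves on Picard modular surfaces modulo an inert prime, J. Number Theory \textbf{171} (2017), 391--421.\medskip

\noindent [7] G. Faltings: Arakelov's theorem for abelian varieties, Invent. Math. \textbf{73} (1983), 337--347.\medskip

\noindent [8] G. Faltings, C.-L. Chai: \emph{Degeneration of abelian varieties}, Springer, 1990.\medskip

\noindent [9] R. Hartshorne: \emph{Algebraic Geometry}, Graduate Texts in Mathematics \textbf{52}, Springer, 1977.\medskip

\noindent [10] D. Helm: An ordinary abelian variety with an \'etale self-isogeny of $p$-power degree and no isotrivial factors, Math. Res. Lett. \textbf{29} (2022).\medskip

\noindent [11] S. Howe: A unipotent circle action on $p$-adic modular forms, Trans. Amer. Math. Soc. Ser. B \textbf{7} (2020), 186--226.\medskip

\noindent [12] J.-P. Jouanolou: \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. \textbf{42}, Birkh\"auser, 1983.\medskip

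\noindent [13] N. Katz: Serre--Tate local moduli, \emph{in: Surfaces alg\'ebriques}, LNM \textbf{868} (1981), 138--202.\medskip

\noindent [14] S. Keel: Basepoint freeness for nef and big line bundles in positive characteristic, Ann. of Math. \textbf{149} (1999), 253--286.\medskip

\noindent [15] D. Mumford: The topology of normal singularities of an algebraic surface and a criterion for simplicity, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.\medskip

\noindent [16] F. Oort: A stratification of a moduli space of abelian varieties, \emph{in: Moduli of abelian varieties}, Progr. Math. \textbf{195}, 345--416, Birkh\"auser, 2001.\medskip

\noindent [17] V. Pilloni: Higher coherent cohomology and $p$-adic modular forms of singular weights, Duke Math. J. \textbf{169} (2020), 1647--1807.\medskip

\noindent [18] D. R\"ossler: On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic, Comment. Math. Helv. \textbf{90} (2015), 23--32.

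\end{document}
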